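\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\de}{\delta}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\oG}{\overline{G}}

\begin{document}
\title{Knot Floer homology and the braid index of an alternating link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the braid index of a special alternating link from below by using the invariant $\tau$ in place of the HOMFLYPT polynomial. This proves the Murasugi-Przytycki formula for a class of links whose reduced Seifert graphs are arbitrary plane bipartite graphs. It also determines the braid index of hyperbolic alternating knots on which the Khovanov-Rozansky-Morton-Franks-Williams inequality fails by an arbitrarily large amount.
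\end{abstract}

\maketitle

\section{Introduction}

The \emph{braid index} $b_\K$ of an oriented link $\K$ is the least number of strands of a braid whose closure is $\K$. The crossing number and the genus of an alternating link can be read from a reduced alternating diagram. How to read off its braid index is an open problem.

We begin with notation and the known bounds. For a diagram $D$, let $c_D$, $s_D$ and $w_D$ be the number of crossings, the number of Seifert circles and the writhe. Let $\de_+(\K)$ and $\de_-(\K)$ be the largest and the smallest $a$-degree of the reduced Khovanov-Rozansky HOMFLY homology, normalized as in \cite{K}.

\begin{theorem}\label{KR}{\em \cite{DGR}, \cite{Wu} [\textbf{KR-MFW inequality}]}
Every diagram $D$ of $\K$ satisfies
$$w_D-s_D+1\leq \de_-(\K)\leq\de_+(\K)\leq w_D+s_D-1.$$
Hence $\frac12(\de_+(\K)-\de_-(\K))+1\leq b_\K$.
\end{theorem}

The passage from closed braids to all diagrams is due to Yamada \cite{Y}. The theorem implies the Morton-Franks-Williams (MFW) inequality \cite{Mo}, \cite{FW} for the HOMFLYPT polynomial.

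The \emph{Seifert graph} $G$ of $D$ has a vertex for each Seifert circle and an edge for each crossing. It is bipartite. Merging parallel edges gives the \emph{reduced} Seifert graph $\oG$. An edge of $\oG$ is \emph{lone} if it comes from a single crossing, and \emph{multiple} otherwise. Cycles are always embedded, and two parallel edges form a cycle.

\begin{definition}
The \emph{index} $\ind(D)$ is the largest size of a set of edges of $G$ that contains fewer than half of the edges of every cycle.
\end{definition}

This is the cycle index of Murasugi and Przytycki \cite{MP}. For bipartite graphs it agrees with their recursively defined index, by a theorem of Traczyk \cite{T}. They gave the upper bound $b_\K\leq s_D-\ind(D)$ and proposed the following.

\begin{conjecture}\label{conj} \cite{MP} [\textbf{Murasugi-Przytycki formula}]
If $D$ is a reduced alternating diagram of $\K$, then $b_\K=s_D-\ind(D)$.
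\end{conjecture}

The formula holds for $2$-bridge links and fibered alternating links \cite{Mu}, for diagrams without lone edges \cite{DHL}, and for alternating Montesinos links and some related families \cite{DEHL}. Further cases are checked in \cite{S1}. These results rely on the HOMFLYPT polynomial, but the MFW inequality is not sharp on every alternating link \cite{MP}. Kawamuro \cite{K} showed that the KR-MFW inequality can be sharp where the MFW inequality is not, and that it too fails infinitely often. To our knowledge it has not been decided whether it is sharp on all alternating links.

We give a lower bound of a different kind. A diagram is \emph{special} if Seifert's algorithm produces a checkerboard surface. Every alternating link is a Murasugi sum of special alternating ones. For a graph $X$ with oriented edges, we regard a class $x\in H_1(X)$ as a flow $(x_e)$ on the edges and put $\|x\|_X=\sum_e|x_e|$.

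In the next three theorems, $D$ is a connected reduced special alternating diagram of $\K$ with Seifert graph $G$.

\begin{theorem}\label{main}
There are a connected graph $H$ with at most $b_\K$ vertices and an identification $H_1(H;\Z)\cong H_1(G;\Z)$ such that
\begin{equation}\label{norm}
\|x\|_G\leq 2\|x\|_H-2\qquad\mbox{for all } x\neq0.
\end{equation}
\end{theorem}

The graph $H$ comes from a convex Seifert surface of a minimal braid. Its cycles are Legendrian knots whose knot types we do not know. We control them through their homology classes, by slicing them in a definite $4$-manifold. Definite double branched covers have long been used to study alternating links; see \cite{GL}, \cite{G}.

Theorem~\ref{main} leads to explicit bounds. For a subspace $V\subset H_1(G;\F_2)$, let $E_V$ be the set of edges occurring in some element of $V$. The \emph{covering radius} $\rho(V)$ is the largest Hamming distance from a vector of $\F_2^{E_V}$ to $V$.

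\begin{theorem}\label{cover}
For every such $V$ we have $b_\K\geq s_D-c_D+\rho(V)+\dim V$. In particular, if a set $J$ of edges contains at most half of the edges of every cycle of $G$, then $b_\K\geq |J|+1$.
\end{theorem}

A largest such $J$ can be found in polynomial time \cite{F}. Now call a cycle of $\oG$ \emph{critical} if at least half of its edges are lone. Let $\ell$ be the number of lone edges, and let $\nu$ be the largest number of edge-disjoint critical cycles.

\begin{theorem}\label{formula}
We have $b_\K\geq s_D-\ell+\nu$. Suppose that the lone edges lying on critical cycles are pairwise disjoint. Then
$$b_\K=s_D-\ell+\nu=s_D-\ind(D).$$
In particular, Conjecture~\ref{conj} holds for $D$ if no Seifert circle meets two lone crossings.
\end{theorem}

The hypothesis puts no restriction on the plane bipartite graph $\oG$. For special diagrams, the main result of \cite{DHL} is the case $\ell=0$.

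Theorem~\ref{main} also sees more than Khovanov-Rozansky homology does.

\begin{theorem}\label{gap}
For every $k\geq1$ there is a hyperbolic alternating knot $\K_k$ with
$$b_{\K_k}=9k\qquad\mbox{and}\qquad\frac{\de_+(\K_k)-\de_-(\K_k)}{2}+1\leq 8k.$$
Conjecture~\ref{conj} holds for a diagram of $\K_k$.
\end{theorem}

Thus Conjecture~\ref{conj} cannot be proved by the KR-MFW inequality. We do not prove it in general either. Our argument needs a definite Seifert surface, so it covers only special diagrams, and the conjecture remains open for some of these.

We prove Theorem~\ref{main} in Section~\ref{s2}, Theorems~\ref{cover} and~\ref{formula} in Section~\ref{s3}, and Theorem~\ref{gap} in Section~\ref{s4}.

\section{Proof of Theorem~\ref{main}}\label{s2}

From now on $s=s_D$ and $c=c_D$. Let $\Sigma$ be the Seifert surface of $D$. It retracts to $G$, and $\chi:=\chi(\Sigma)=s-c$. All crossings of $D$ have the same sign. Passing to the mirror image if necessary, we assume that they are \emph{negative}.

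We use two properties of the concordance invariant $\tau$. Recall that $\tau$ is additive and does not depend on the orientation of the knot.

\begin{theorem}\label{tau}
\begin{enumerate}
\item {\em \cite[Theorem 1.1]{OS}} Let $W$ be a smooth compact negative definite $4$-manifold with $b_1(W)=0$ and $\partial W=S^3$. Suppose that a knot $K\subset\partial W$ bounds a smooth disk whose class has coordinates $(x_i)$ in a diagonal basis of the intersection form. Then $2\tau(K)\leq\sum x_i^2-\sum|x_i|$.
\item {\em \cite{P}} Every Legendrian representative of $K$ in $(S^3,\xi_{std})$ has $tb\leq2\tau(K)-1$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{curve}
Let $C\subset\Sigma$ be a simple closed curve with class $x\in H_1(G;\Z)$ and surface framing $f$. Every Legendrian representative of $C$ satisfies
$$2(f-tb)\geq\|x\|_G+2.$$
\end{lemma}

\begin{proof}
Beside each edge of a spanning tree of $G$, attach to $\Sigma$ a flat band in the projection plane joining the same two disks. Call the result $S$. The disks and the flat bands together form a single disk. So $S$ is a checkerboard surface whose graph has one vertex and $c$ loops. All its crossings are nugatory, so $\partial S$ is the unknot.

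The crossing bands give coordinates $H_1(S;\Z)=\Z^c$, in which $C$ has class $(x_e)$. The Gordon-Litherland form of $S$ is $\sum_ex_ey_e$. Its sign is positive because the core of a negative Hopf band has framing $+1$. In particular
\begin{equation}\label{framing}
2f=\sum_e x_e^2.
\end{equation}

Let $X$ be the double cover of $B^4$ branched along a pushed-in copy of $S$. We recall its description from \cite{GL}. It consists of two copies of $B^4$, glued along the normal interval bundle of $S$ in $S^3$ by the fiberwise reflection. Sending a curve on $S$ to the difference of its cones in the two balls identifies the Gordon-Litherland form with the intersection form of $X$. We have $b_1(X)=0$ and $\partial X=S^3$. Capping off $X$ gives a closed positive definite manifold $M$.

The two cones on $C$ form a sphere in $M$ of class $(x_e)$, smooth except at the cone points. The deck transformation preserves orientation and exchanges these points. Their links are therefore $C$ and its reverse $C^r$. Let $B$ be a $4$-ball neighborhood of an arc on the sphere joining them. The sphere meets $\partial B$ in $C\#C^r$.

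The manifold $W=-(M\setminus\operatorname{int}B)$ is negative definite, and its oriented boundary is $\partial B$. The rest of the sphere is a smooth disk in $W$. Theorem~\ref{tau}(1) and (\ref{framing}) give $4\tau(C)\leq2f-\|x\|_G$. Now apply Theorem~\ref{tau}(2).
\end{proof}

We will twice use the following decomposition. A nonzero real flow $x$ on a graph is a positive combination of cycles, each running along its edges in the direction of $x$. The norm is additive over such a decomposition. If $x$ is integral, the coefficients can be taken to be integers.

We also need some facts about convex surfaces; see \cite{H}, \cite{E}. A Seifert surface of a Legendrian link, with negative twisting along each boundary component, can be made convex. Its dividing set $\Gamma$ then meets every boundary component and cuts the surface into $\Sigma_+$ and $\Sigma_-$. If $\Gamma$ contains $n$ arcs, then
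$$tb=-n,\qquad rot=\chi(\Sigma_+)-\chi(\Sigma_-).$$
A closed curve $C$ transverse to $\Gamma$ is \emph{non-isolating} if the boundary of every component of $\Sigma\setminus(\Gamma\cup C)$ meets $\Gamma$. The Legendrian realization principle says that such a curve has a Legendrian representative with $f-tb=\frac12|C\cap\Gamma|$.

\medskip
\noindent{\em Proof of Theorem~\ref{main}. }
Take a closed $b_\K$-braid representing $\K$, and let $w$ be its writhe. Bennequin's inequality \cite{B} for its mirror image gives $-w-b_\K\leq-\chi$. So the braid is a transverse link with
$$sl=w-b_\K\geq\chi-2b_\K.$$
Choose a Legendrian approximation, so that $tb-rot=sl$. Negative stabilization preserves this equation, so we may assume that each component has negative twisting relative to $\Sigma$. Make $\Sigma$ convex. Since $\chi=\chi(\Sigma_+)+\chi(\Sigma_-)-n$, we get $sl=\chi-2\chi(\Sigma_+)$. Hence
\begin{equation}\label{plus}
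\chi(\Sigma_+)\leq b_\K.
\end{equation}

Every component $Q$ of $\Sigma_\pm$ is a disk. Suppose not. If $Q$ has positive genus, let $C$ be a non-separating curve in $Q$. Otherwise $Q$ has at least two boundary circles, and we let $C$ be parallel to one of them. Every boundary circle of $Q$ meets $\Gamma$, so $C$ is non-isolating. It then has a Legendrian representative with $tb=f$, contradicting Lemma~\ref{curve}.

It follows that $\Gamma$ has no closed component, since the two disks next to one would form a sphere.

Let $\Theta\subset\Sigma$ be the graph with a vertex in each of these disks and an edge across each arc of $\Gamma$. It is a deformation retract of $\Sigma$, so $H_1(\Theta;\Z)=H_1(G;\Z)$. A cycle of $\Theta$ with class $x$ is a non-isolating curve meeting $\Gamma$ in $\|x\|_\Theta$ points. Lemma~\ref{curve} gives
$$\|x\|_G+2\leq\|x\|_\Theta.$$
Decomposing flows on $\Theta$ into cycles extends this to every nonzero integral $x$.

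Each edge of $\Theta$ has exactly one end in $\Sigma_-$. At each vertex in $\Sigma_-$ choose one edge, and contract all the chosen edges. They form a forest, so the resulting graph $H$ has the same homology as $\Theta$. It has $\chi(\Sigma_+)$ vertices, which is at most $b_\K$ by (\ref{plus}). The absolute value of a flow on a chosen edge is at most the sum of its absolute values on the other edges at that vertex of $\Sigma_-$. So $\|x\|_\Theta\leq2\|x\|_H$, and (\ref{norm}) follows.
\hfill$\Box$

\section{Proof of Theorems~\ref{cover} and \ref{formula}}\label{s3}

\begin{lemma}\label{code}
Let $V$ be a finite-dimensional vector space over $\F_2$. Let $(g_i)_{i\in I}$ and $(h_j)_{j\in N}$ be finite families of nonzero linear functionals on $V$ such that
$$\#\{i\mid g_i(v)=1\}<2\,\#\{j\mid h_j(v)=1\}\qquad\mbox{for all }v\neq0.$$
Let $\rho$ be the covering radius of the image of $V$ in $\F_2^I$. Then $|N|\geq\rho+\dim V$.
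\end{lemma}

\begin{proof}
We use induction on $\dim V$. If $V=0$, both families are empty.

Otherwise some functional $\phi$ occurs $p$ times among the $g_i$ and $q$ times among the $h_j$ with $p<2q$; if none did, the hypothesis would fail for every $v$. The members of the two families that vanish on $V'=\ker\phi$ are exactly the copies of $\phi$. The remaining ones satisfy the hypothesis on $V'$. Hence $|N|-q\geq\rho'+\dim V-1$, where $\rho'$ is the corresponding covering radius.

Take any vector of $\F_2^I$. By adding either $0$ or the image of some $v$ with $\phi(v)=1$, we make its weight on the $p$ copies of $\phi$ at most $\lfloor p/2\rfloor\leq q-1$. By adding the image of an element of $V'$, we then make its weight on the other coordinates at most $\rho'$. So $\rho\leq\rho'+q-1$, and the lemma follows.
\end{proof}

\noindent{\em Proof of Theorem~\ref{cover}. }
Let $H$ be as in Theorem~\ref{main}. A nonzero class $v\in H_1(H;\F_2)$ is an edge-disjoint union of cycles of $H$. Orienting them gives an integral lift $x$ for which $\|x\|_H$ is the weight of $v$ in $H$. The weight of $v$ in $G$ is at most $\|x\|_G$.

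By (\ref{norm}), Lemma~\ref{code} therefore applies to the edge coordinates of $G$ and of $H$ that do not vanish on $V$. So $H$ has at least $\rho(V)+\dim V$ edges. On the other hand $\chi(H)=\chi$, so $H$ has at most $b_\K+c-s$ edges. This proves the first assertion.

Now take $V=H_1(G;\F_2)$, which has dimension $c-s+1$. Since $D$ is reduced, $E_V$ contains every edge. If $J$ contains at most half of every cycle, then it has least weight in its coset $J+V$. Hence $\rho(V)\geq|J|$.
\hfill$\Box$

\medskip
We next turn to the upper bound of Murasugi and Przytycki. Stoimenow \cite{S2} found a gap in its original proof, so we include an argument for the diagrams we need. It uses the two results below. The second is the generalized Jones conjecture, in the form concerning the maximal self-linking number $\beta_\K$.

\begin{theorem}\label{known}
\begin{enumerate}
\item {\em \cite{FLL}} The surface given by Seifert's algorithm is quasipositive if and only if every cycle of the Seifert graph has more positive than negative edges.
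\item {\em \cite{DP}, \cite{LM}} A link $\K$ and its mirror image $\overline\K$ satisfy $\beta_\K+\beta_{\overline\K}=-2b_\K$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{upper}
For our diagram $D$ we have $b_\K\leq s-\ind(D)$.
\end{lemma}

\begin{proof}
Let $F$ be a set of edges realizing $\ind(D)$. Make all crossings outside $F$ positive. By Theorem~\ref{known}(1), the Seifert surface $R$ of the new diagram is quasipositive. So it is the ribbon of a Legendrian graph \cite{BI}.

The surface $R$ is also the positive region in the convex boundary of a standard neighborhood of this graph. By Legendrian realization in that region, we may take the graph to be the spine $G$ of $R$. The boundary of the ribbon is a transverse link with $sl=-\chi$.

Near the middle of an edge outside $F$, choose coordinates in which the contact form is $dz+x\,dy$ and the ribbon is $\{z=0,\ |x|\leq\epsilon\}$. Choose a small path $(x(y),z(y))$ that equals $(\epsilon,0)$ outside a short interval, satisfies $z'+x>0$, and winds once clockwise around the origin. For example, let $z$ fall slowly, rise steeply through $0$ at a place where $x<0$, and fall slowly back to $0$. Replace the ribbon there by the band
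$$\{(u\,x(y),\,y,\,u\,z(y))\mid -1\leq u\leq1\}.$$
Its boundary is still transverse. It has one full twist, consisting of two negative crossings between its two sides. So the replacement restores the original crossing of $D$. Computing with the section $\partial_x$ of the contact planes, we see that it lowers $sl$ by $2$.

Doing this at each edge outside $F$ gives $\beta_\K\geq-\chi-2(c-|F|)$. The positive diagram of $\overline\K$ gives $\beta_{\overline\K}\geq c-s=-\chi$. By Theorem~\ref{known}(2), we obtain $b_\K\leq\chi+c-|F|=s-|F|$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{formula}. }
Let $\mu$ be the number of multiple edges. Choose $\nu$ edge-disjoint critical cycles and lift them to $G$. Let $V$ be spanned by these lifts and by all cycles of length two. Then $\dim V=c-\ell-\mu+\nu$.

Let $J$ consist of one edge of $G$ over each multiple edge, and let $v\in V$. The image of $v$ in $\oG$ is a union $U$ of some of the chosen cycles. The set $J+v$ has an odd number of edges over each multiple edge outside $U$. It also contains the lone edges of $U$, and these are at least as numerous as the multiple edges of $U$. So $J+v$ has weight at least $\mu$, and $\rho(V)\geq\mu$. Theorem~\ref{cover} gives $b_\K\geq s-\ell+\nu$.

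Now assume that the set $M$ of lone edges on critical cycles is a matching. Then the critical cycles are exactly the cycles that alternate between $M$ and multiple edges. Color the vertices of $\oG$ black and white. Direct the edges of $M$ from black to white, direct the multiple edges from white to black, and delete the other edges. The directed cycles of this planar digraph are the critical cycles.

The Lucchesi-Younger theorem \cite{LY} says that, in a planar digraph, the least number of edges meeting all directed cycles equals the largest number of edge-disjoint directed cycles. So $\nu$ edges meet all critical cycles. A multiple edge among them can be replaced by the edge of $M$ at its black end. Thus we may take these edges in $M$. (This use of \cite{LY} follows Pachter and Kim \cite{PK}.)

The other lone edges contain fewer than half of the edges of every cycle of $G$. Hence $\ind(D)\geq\ell-\nu$, and Lemma~\ref{upper} gives
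$$s-\ell+\nu\leq b_\K\leq s-\ind(D)\leq s-\ell+\nu.$$
\hfill$\Box$

\section{Proof of Theorem~\ref{gap}}\label{s4}

When the multiple edges are thick, we can use (\ref{norm}) over $\R$. Define a cone
$$Z=\Big\{y\in H_1(\oG;\R)\ \Big|\ \sum_{e\ \mathrm{lone}}|y_e|\geq\sum_{j\ \mathrm{multiple}}|y_j|\Big\}.$$

\begin{lemma}\label{BU}
Suppose that every multiple edge comes from at least $s^3$ crossings. If there is a continuous odd map $\psi:\R^n\to Z$ with $\psi^{-1}(0)=\{0\}$, then $b_\K\geq s-\ell+n$.
\end{lemma}

\begin{proof}
Let $H$ be as in Theorem~\ref{main}, with $m\leq b_\K\leq s$ vertices. By (\ref{norm}) it has no loops. Orient the edges of $G$ from black to white. The classes with $\|x\|_G=2$ are the differences of two parallel edges.

Consider a class of parallel edges $h_1,\dots,h_r$ of $H$, all oriented the same way. By (\ref{norm}), each $h_i-h_{i'}$ with $i\neq i'$ is a difference of two parallel edges of $G$. Any two of the vectors $h_i-h_1$ therefore share a signed edge of $G$, and it follows that they all share the same one. So there are a sign $\epsilon$ and distinct edges $e_1,\dots,e_r$ over a single multiple edge such that
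\begin{equation}\label{class}
h_i-h_{i'}=\epsilon(e_i-e_{i'}).
\end{equation}

Call the class \emph{large} if $r\geq2s$. Every multiple edge $j$ carries a large class. Indeed, the differences within large classes span a subspace of codimension at most $2s\binom s2<s^3-1$. If no large class lay over $j$, this codimension would be at least $s^3-1$.

Choose one large class over each $j$, with sign $\epsilon_j$, and delete all but one of its edges. Call the remaining edge $k_j$ and the resulting graph $H'$. By (\ref{class}), the natural map
$$\pi:H_1(H';\R)\to H_1(\oG;\R)$$
is onto. For $x\in H_1(H';\R)$, write $y=\pi(x)$, and let $t_j$ be the flow of $x$ on $k_j$. We show that
\begin{equation}\label{thick}
2\|x\|_{H'}>\sum_{e\ \mathrm{lone}}|y_e|+\sum_j\big(|t_j|+|y_j-\epsilon_jt_j|\big)\qquad\mbox{for }x\neq0.
\end{equation}
The right side is subadditive, so by decomposition into cycles we may assume that $x$ is a cycle of $H'$.

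If $x$ uses $k_j$, we may replace $k_j$ by any edge $h_i$ of its class. This changes only the coordinates of $x$ in $G$ that lie over $j$. They become $\lambda+\epsilon_jt_je_i$, where $\lambda$ does not depend on $i$. By (\ref{norm}), a cycle of $H$ has norm at most $2s-2$ in $G$. So $\lambda$ has fewer than $2s$ nonzero coordinates, and we can choose $i$ such that $\lambda$ vanishes on $e_i$.

The coordinates over $j$ then have norm $|t_j|+\|\lambda\|\geq|t_j|+|y_j-\epsilon_jt_j|$. This lower bound also holds if $t_j=0$. Making these choices for all $j$ and applying (\ref{norm}) proves (\ref{thick}).

Let $\mu$ be the number of multiple edges, and let $A$ be the set of edges of $H'$ other than the $k_j$. Since $|y_j-\epsilon_jt_j|-|t_j|\geq-|y_j|$, inequality (\ref{thick}) gives
$$2\sum_{h\in A}|x_h|>\sum_{e\ \mathrm{lone}}|y_e|-\sum_j|y_j|.$$
So a nonzero $x$ with $\pi(x)\in Z$ cannot vanish on $A$.

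Let $\sigma$ be a linear section of $\pi$. Send $(u,v)\in\R^n\oplus\ker\pi$ to the restriction of $\sigma\psi(u)+v$ to $A$. This map is odd and has no zero on the unit sphere. By the Borsuk-Ulam theorem, $|A|\geq n+\dim\ker\pi$. Finally,
$$|A|+\mu=m-1+\dim H_1(\oG;\R)+\dim\ker\pi,\qquad\dim H_1(\oG;\R)=\ell+\mu-s+1.$$
Hence $m\geq s-\ell+n$.
\end{proof}

We now construct the knots. A \emph{wheel} consists of a center $o$, three \emph{spokes} $ov_1,ov_2,ov_3$, and three \emph{rim paths} of length two joining the $v_i$ in pairs. It is modelled on the alternating example in \cite{MP} on which the MFW inequality is not sharp.

Take $k$ wheels. Join $v_2$ of each to $v_1$ of the next, cyclically, by a path of length four. This gives a $2$-connected plane bipartite graph $\oG_k$ with $s=10k$ vertices. Choose a spanning tree containing all the spokes. Replace each edge other than a spoke by at least $s^3$ parallel edges, using an odd number for tree edges and an even number for the others.

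Let $D_k$ be the negative special alternating diagram with this Seifert graph, and let $\K_k$ be its link. The graph has an odd number of spanning trees. So the determinant is odd and $\K_k$ is a knot. The diagram is prime and is not that of a $(2,n)$-torus knot, so $\K_k$ is hyperbolic \cite{Me}.

\medskip
\noindent{\em Proof of Theorem~\ref{gap}. }
The lone edges are the $3k$ spokes. A flow on one wheel is given by its values $p=(p_1,p_2,p_3)$ on the cyclically oriented rim paths. Its norm on the spokes is $2(\max p_i-\min p_i)$, and its norm on the rim is $2\sum|p_i|$. These agree when the median of the $p_i$ is $0$.

The map $p\mapsto p-\operatorname{median}(p)\,(1,1,1)$ is continuous and odd. On the plane $\sum p_i=0$ it vanishes only at the origin. Using it on every wheel, we can apply Lemma~\ref{BU} with $n=2k$. This gives $b_{\K_k}\geq10k-3k+2k=9k$.

A set consisting of one spoke from each wheel contains fewer than half of every cycle. So $\ind(D_k)\geq k$. By Lemma~\ref{upper},
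$$b_{\K_k}=9k=s-\ind(D_k).$$

For a diagram $E$ of a link $\mathcal L$, put
$$d(E)=\tfrac12\big(1+c_E-s_E-\de_-(\mathcal L)\big).$$

\begin{claim}\label{claim}
We have $d(D_k)\leq c-2k$.
\end{claim}

Assume the claim. Theorem~\ref{KR} gives $\de_+(\K_k)\leq s-c-1$. Therefore
$$\frac{\de_+(\K_k)-\de_-(\K_k)}2+1\leq s-c+d(D_k)\leq8k.$$
\hfill$\Box$

\medskip
\noindent{\em Proof of Claim~\ref{claim}. }
We iterate the skein argument of \cite[Section 3]{K}. As recorded there, Rasmussen's exact sequence \cite{R} implies that each of the numbers
$$\de_-(\K_+)-1,\qquad\de_-(\K_-)+1,\qquad\de_-(\K_0)$$
is at least the minimum of the other two. For a skein triple of diagrams this gives
\begin{align}
d(E_-)&\leq1+\max\{d(E_+),\,d(E_0)\},\label{r1}\\
d(E_+)&\leq\max\{d(E_-)-1,\,d(E_0)\}.\label{r2}
\end{align}
All diagrams below are special. We identify them with signed plane graphs, so that smoothing a crossing deletes an edge.

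Call a signed graph \emph{good} if every cycle has more positive than negative edges. A good graph has a quasipositive Seifert surface, by Theorem~\ref{known}(1). Applying Theorem~\ref{KR} to the corresponding braid gives $d\leq0$. Subgraphs of good graphs are good, so (\ref{r1}) and induction show:
\begin{equation}\label{r3}
\mbox{if making $r$ negative edges positive turns $E$ into a good graph, then }d(E)\leq r.
\end{equation}

First apply (\ref{r1}) to each of the $c-3k$ edges of $D_k$ that are not spokes. Each of them becomes positive or is deleted.

Next, suppose that two adjacent parallel edges remain, and apply (\ref{r2}) to one of them. In $E_-$ the two edges cancel by a Reidemeister move, and removing them lowers $d$ by $1$. So $d(E_+)$ is at most the larger of the values obtained by deleting one or both edges. Repeating this, we get
$$d(D_k)\leq c-3k+\max_Ed(E).$$
Here $E$ runs over the subgraphs of $\oG_k$ that contain all vertices and all spokes, with negative spokes and all other edges positive. It remains to show that $d(E)\leq k$.

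In each wheel of $E$ whose rim is intact, apply (\ref{r2}) to an edge of the first rim path. In the branch where this edge becomes negative, apply (\ref{r2}) to an edge of the second rim path. Each rim edge that becomes negative contributes a term $-1$. In every resulting graph, each wheel is of one of three types.
\begin{enumerate}
\item Some rim path is broken and no rim edge is negative. We make the spoke opposite a broken path positive.
\item One rim edge is negative and another rim path is broken. We make that edge positive, and also the spoke opposite the broken path.
\item Two rim edges, on different rim paths, are negative and the rim is intact. We make all three spokes positive.
\end{enumerate}
In each case the number of changes in the wheel is one more than the number of terms $-1$ that it contributed.

After the changes, every cycle inside a wheel has more positive than negative edges. In the first two cases the signs along each such cycle sum to $2$. In the third case the rim paths have sums $0,0,2$ and the spokes are positive.

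Each wheel now has at most two negative edges. A cycle not contained in a wheel runs through all $k$ connecting paths, so it has at least $4k$ positive edges and at most $2k$ negative ones. Hence the changed graph is good. By (\ref{r3}), $d(E)\leq k$.
\hfill$\Box$

\end{document}
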